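\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{On the homology of the hypergeometric tower}
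\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura and Otsubo proved that the adelic homology of a tower of hypergeometric
curves is free of rank two over a completed group ring, and that the traces of
its Galois action interpolate Gaussian hypergeometric functions over finite
fields. We give a short proof, in which the homology is read off from the
boundaries of two quadrilaterals. The same two boundaries give the
specialization to the adelic beta function and the values at trivial
characters, where the original statement needs a correction.
\end{abstract}

\subjclass[2020]{33C05, 11G30, 11S80}
\keywords{Hypergeometric functions, Abelian coverings, Adelic beta function}

\maketitle

\section{Introduction}

The Gaussian hypergeometric function $F(a/N,b/N;1;\lambda)$ is a period of the
curve
\[X_{N,\lambda} : (1-x^N)(1-y^N)=\lambda x^Ny^N,\]
and its analogue over a finite field is a Frobenius trace of the same curve.
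In this paper, we give a short proof of the theorem of Asakura and Otsubo
\cite{AO} which assembles these traces into a single function on the absolute
Galois group. Their theorem is modelled on the adelic beta function of Ihara
\cite{ihara} and Anderson \cite{anderson}, which does the same for Fermat curves
and Jacobi sums.

The theorem has a topological part and an arithmetic part. The group
$\Delta_N=\mu_N\times\mu_N$ acts on $X_{N,\lambda}$. The first part says that
$H_1(X_{N,\lambda},\Z)$ is free on two explicit cycles $\alpha$, $\beta$ over a
quotient $\Z[\Delta_N]/I_N$ of the group ring (Theorem \ref{t-finite}), and that
\[\varprojlim_N H_1(X_{N,\lambda},\Zh)=\Lambda\alpha\oplus\Lambda\beta,
\qquad \Lambda=\varprojlim_N\Zh[\Delta_N],\]
is free over $\Lambda$ (Theorem \ref{t-adelic}). For $\lambda$ in a number field,
a Galois element $\sigma$ therefore has a trace $F_\lambda(\sigma)\in\Lambda$.
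The second part says that for a Frobenius element, the values of this trace at
characters are hypergeometric functions over the residue field (Theorem
\ref{t-interp}). These are Theorem 2.5, Corollary 3.4 (i) and Theorem 4.4 of
\cite{AO}, and we prove them in Sections \ref{s2}--\ref{s4} without using any
result of that paper.

In \cite{AO}, the topological part is obtained by constructing differentials of
the first and second kind, computing their cup products by residues, applying
the Hodge decomposition, and evaluating the determinant of an intersection
matrix of size $2(N-1)^2$. We need none of these steps. The curve is a covering
of the sphere with four branch points, which may be taken real. The two
half-planes lift to quadrilaterals with boundaries
\[e_1+e_2+e_3+e_4, \qquad e_1+\eta e_2+e_3+\xi^{-1}e_4,\]
where $\xi$, $\eta$ are the standard generators of $\Delta_N$. The first boundary
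eliminates $e_3$, and the theorem is then visible from the second.

This tiling is well known in the theory of square-tiled surfaces: see Wright
\cite{wright}, and Wu \cite{wu}, who studies the relative cohomology of such
coverings with complex coefficients. Ejder \cite{ejder} made a similar integral
computation for Fermat curves with modular symbols, recovering a theorem of
Rohrlich \cite{rohrlich} (see also \cite{otsubo1}). Our contribution is to
observe that for $X_{N,\lambda}$ the cellular complex displays the integral
module structure directly. The passage to the limit uses the same idea as
\cite[Lemma 3.3]{AO}. The arithmetic part remains, as in \cite{AO}, a point count
in the manner of Weil \cite{weil}; we carry it out on the Tate module, with no
need to describe the cohomology of the reduction.

Section \ref{s5} contains two complements, on which the main theorem does not
depend. In Section \ref{s5.1}, we obtain the specializations at $\lambda=0,1$ and
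the relation with the adelic beta function. Here the cells replace the periods,
connection formulas and monodromy used in \cite{AO}. In Section \ref{s5.2}, we
treat trivial characters. We find that the interpolation formula extends to them
for the variant of $F_\lambda$ defined by relative homology, but not for
$F_\lambda$ itself (see Remark \ref{r-corr}).

\subsection*{Notations}
We regard number fields $k$ as subfields of $\C$, write $G_k$ for the absolute
Galois group, and $\cyc\colon G_\Q\to\Zh^\times$ for the cyclotomic character.
With $\zeta_N=\exp(2\pi i/N)$, put $\xi=(\zeta_N,1)$ and $\eta=(1,\zeta_N)$ in
$\Delta_N=\mu_N\times\mu_N$. In the ring $R_N=\Z[\Delta_N]$, put
\[\theta=(1-\xi)(1-\eta),\quad S_\xi=\sum_{i=0}^{N-1}\xi^i,\quad
S_\eta=\sum_{i=0}^{N-1}\eta^i,\quad I_N=(S_\xi,S_\eta).\]
The transition map $\Delta_{mN}\to\Delta_N$ is the $m$th power. A system of
elements compatible in $N$ and its limit are denoted by the same letter.

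\section{Homology of the curves}\label{s2}

\subsection{Kummer coverings}\label{s2.1}

For $\lambda\in\C-\{0,1\}$, let $X_N=X_{N,\lambda}$ be the closure in
$\PP^1\times\PP^1$ of the affine curve above. With $u=x^N$, $w=y^N$ and
$c=1-\lambda$, its equation reads
\[w=\frac{1-u}{1-cu}.\]
Thus $X_N$ is the fiber product of two Kummer coverings of the $u$-line, one
branched over $\{0,\infty\}$ and the other over $\{1,1/c\}$. These sets are
disjoint, so $X_N$ is smooth, and the same is true over any base on which
$N\lambda(1-\lambda)$ is invertible. The group $\Delta_N$ acts by multiplying the
coordinates, with quotient the $u$-line. The stabilizer of a point is
$\langle\xi\rangle$ over $u=0,\infty$, is $\langle\eta\rangle$ over $u=1,1/c$,
and is trivial elsewhere. The transition maps of the tower are
$X_{mN}\to X_N$; $(x,y)\mapsto(x^m,y^m)$.

We write $R=R_N$, and need one fact about this ring.

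\begin{lem}\label{l-ring}
The annihilators of $1-\xi$, $1-\eta$ and $\theta$ in $R$ are $(S_\xi)$,
$(S_\eta)$ and $I_N$, respectively, and $(1-\xi)R\cap(1-\eta)R=\theta R$.
\end{lem}

\begin{proof}
Write $R=A\otimes A$ with $A=\Z[t]/(t^N-1)$, and put $J=(1-t)A$. Then
$A=\Z\oplus J$ as a group, and $J\simeq A/(1+t+\dots+t^{N-1})$. The three
principal ideals are $J\otimes A$, $A\otimes J$ and $J\otimes J$, and both
assertions follow.
\end{proof}

\subsection{Cells}\label{s2.2}

Suppose that $0<\lambda<1$, so that $0<1<1/c<\infty$. Then $u\mapsto w$ maps the
upper half-plane to the lower one. Hence the closed upper half of the $u$-sphere
lifts homeomorphically to
\[D=\{(x,y)\in X_N \mid 0\le\arg x\le\pi/N,\ -\pi/N\le\arg y\le0\},\]
and the lower half lifts to the complex conjugate $\ol D$. The quadrilateral $D$
has the following sides $e_i$, where $e_i$ runs from $P_i$ to $P_{i+1}$ and
$P_5=P_1$.
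\[\begin{array}{c|c|c|c|c}
i & P_i & u \text{ on } e_i & w \text{ on } e_i & (\arg x,\arg y)\text{ on } e_i\\ \hline
1 & (0,1) & [0,1] & [0,1] & (0,0)\\
2 & (1,0) & [1,1/c] & [-\infty,0] & (0,-\pi/N)\\
3 & (c^{-1/N},\infty) & [1/c,\infty] & [1/c,\infty] & (0,0)\\
4 & (\infty,c^{-1/N}) & [-\infty,0] & [1,1/c] & (\pi/N,0)
\end{array}\]
Conjugation changes the signs in the last column. Orienting $\ol D$ by
conjugation, we therefore have
\begin{equation}\label{e-bd}
\partial D=e_1+e_2+e_3+e_4,\qquad \partial\ol D=e_1+\eta e_2+e_3+\xi^{-1}e_4.
\end{equation}
The translates of these cells under $\Delta_N$ form a cell decomposition of
$X_N$. The $2$-chains are free over $R$ on $D,\ol D$, the $1$-chains are free on
$e_1,\dots,e_4$, and the $0$-chains are $\bigoplus_i RP_i$, where
\[RP_1\simeq RP_4\simeq R/(1-\xi),\qquad RP_2\simeq RP_3\simeq R/(1-\eta).\]

\subsection{A basis}\label{s2.3}

Define cycles by
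\[\alpha=(1-\eta)e_2,\qquad \beta=\theta e_1.\]
They are compatible in $N$, because the transition maps preserve the $e_i$. For
general $\lambda$, define their classes by parallel transport along a fixed path
in $\C-\{0,1\}$ which starts in $(0,1)$. The transport commutes with $\Delta_N$
and with the transition maps.

\begin{thm}\label{t-finite}
For every $N\ge1$ and $\lambda\in\C-\{0,1\}$, the classes $\alpha$, $\beta$ form a
basis of $H_1(X_{N,\lambda},\Z)$ as a module over $R_N/I_N$.
\end{thm}

\begin{proof}
We may assume that $0<\lambda<1$. Put $\alpha'=(\xi^{-1}-1)e_4$. By \eqref{e-bd},
the boundaries are generated by $\partial D$ and
$\partial D-\partial\ol D=\alpha-\alpha'$. Use $\partial D$ to eliminate $e_3$.
Then $H_1(X_N,\Z)$ is the module of cycles $z=f_1e_1+f_2e_2+f_4e_4$
$(f_i\in R)$ modulo $R(\alpha-\alpha')$. We have
\begin{equation}\label{e-cycle}
\partial z=(f_4-f_1)P_1+(f_1-f_2)P_2+f_2P_3-f_4P_4.
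\end{equation}
The last two terms vanish if and only if $f_2\in(1-\eta)R$ and $f_4\in(1-\xi)R$.
In that case, the first two vanish if and only if
$f_1\in(1-\xi)R\cap(1-\eta)R=\theta R$. So the cycles form the module
$R\beta\oplus R\alpha\oplus R\alpha'$, and Lemma \ref{l-ring} gives
\[H_1(X_N,\Z)\simeq R/I_N\oplus\frac{R/(S_\eta)\oplus R/(S_\xi)}{R\cdot(1,-1)}
\simeq R/I_N\oplus R/I_N.\]
The two summands are generated by $\beta$ and $\alpha$.
\end{proof}

\begin{rmk}
This is the basis of \cite[Section 2.3]{AO}. The path called $\delta$ there is
$e_1$, so the two cycles $\beta$ coincide. The loop called $\alpha$ there is, for
small $\lambda>0$, the clockwise circle $|x-1|=\sqrt\lambda$ on the sheet where
$y$ is near $1$. Its upper half crosses $D$ from $e_1$ to $e_3$, and its lower
half returns through $\ol D$. Pushing both halves to the boundary gives
$e_2-\eta e_2$.
\end{rmk}

\section{The adelic function}\label{s3}

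\subsection{Passage to the limit}

Put $\wh R_N=\Zh\otimes R_N$, $\wh I_N=\Zh\otimes I_N$ and
\[\Lambda=\varprojlim_N\wh R_N,\qquad
H_1(X_{\infty,\lambda},\Zh)=\varprojlim_N H_1(X_{N,\lambda},\Zh).\]

\begin{thm}\label{t-adelic}
The $\Lambda$-module $H_1(X_{\infty,\lambda},\Zh)$ is free with basis
$\alpha$, $\beta$.
\end{thm}

\begin{proof}
Theorem \ref{t-finite} gives compatible exact sequences
\[0\to\wh I_N^{\oplus2}\to\wh R_N^{\oplus2}\to H_1(X_{N,\lambda},\Zh)\to0,\]
which stay exact in the limit because the groups are compact. The map
$R_{mN}\to R_N$ sends $S_\xi$, $S_\eta$ to $mS_\xi$, $mS_\eta$. Hence each
component of an element of $\varprojlim\wh I_N$ is divisible by every $m$, and so
is zero.
\end{proof}

\subsection{Galois traces}

Let $\lambda$ lie in a number field $k$. The group $H_1(X_N,\Zh)$ is the adelic
Tate module of the Jacobian of $X_N$, so $G_k$ acts on it. The action is
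compatible in $N$, and is semilinear for the natural action on $\Delta_N$. For
$a,b\in\Z/N\Z$ and $\Phi\in\Lambda$, let $\Phi(a/N,b/N)$ be the image of $\Phi$
under the ring homomorphism
\[\chi=\chi_N^{a,b}\colon\Lambda\to\wh R_N\to\Zh\otimes\Z[\mu_N];\qquad
\xi\mapsto\zeta_N^a,\quad\eta\mapsto\zeta_N^b.\]

\begin{dfn}[{\cite[Section 3.3]{AO}}]
For $\sigma\in G_k$, define $M_\lambda(\sigma)\in\GL_2(\Lambda)$ by
$(\sigma\alpha,\sigma\beta)=(\alpha,\beta)M_\lambda(\sigma)$. The \emph{adelic
hypergeometric function} is $F_\lambda(\sigma)=\tr M_\lambda(\sigma)$.
\end{dfn}

If $\sigma$ fixes $\mu_N$, it acts linearly on the base change of
$H_1(X_{\infty,\lambda},\Zh)$ along $\chi$, with trace
$F_\lambda(\sigma)(a/N,b/N)$. This value is thus independent of the basis.

\section{Interpolation}\label{s4}

\subsection{Character sums}

Let $\kappa$ be a field with $q$ elements. Characters of $\kappa^\times$ are
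extended by $0$ at $0$, and $\eps$ is the trivial one. Fix a non-trivial additive
character $\psi$, and put $g(\nu)=-\sum_z\psi(z)\nu(z)$. Put $g^\circ(\nu)=g(\nu)$
for $\nu\ne\eps$, and $g^\circ(\eps)=q$. The hypergeometric function of
\cite[Definition 2.7]{otsubo2} with lower parameter $\eps$ is
\[F(\rho,\tau;\eps;\lambda)=\frac1{1-q}\sum_\nu r_\rho(\nu)r_\tau(\nu)\nu(\lambda),
\qquad r_\rho(\nu)=\frac{q\,g(\rho\nu)}{g(\rho)g^\circ(\nu)}.\]
The following form of its Euler integral is known (cf.\
\cite[Corollary 3.5]{otsubo2}); we include the proof.

\begin{lem}\label{l-sum}
If $\rho,\tau\ne\eps$ and $\lambda\in\kappa^\times$, then
\[F(\rho,\tau;\eps;\lambda)
=-\sum_{\substack{u,w\in\kappa^\times\\(1-u)(1-w)=\lambda uw}}\rho(u)\tau(w).\]
\end{lem}

\begin{proof}
We use the classical identities $g(\ol\nu)g^\circ(\nu)=q\nu(-1)$ and
$g(\nu_1)g(\nu_2)=-g(\nu_1\nu_2)\sum_u\nu_1(u)\nu_2(1-u)$ for $\nu_1\nu_2\ne\eps$.
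They give
\begin{equation}\label{e-r}
r_\rho(\nu)=\nu(-1)\frac{g(\rho\nu)g(\ol\nu)}{g(\rho)}
=-\sum_{u\ne0,1}\rho(u)\,\nu\Bigl(\frac u{u-1}\Bigr).
\end{equation}
Substitute this and the same formula for $\tau$. The sum over $\nu$ is $q-1$ if
$\lambda uw=(u-1)(w-1)$, and is $0$ otherwise.
\end{proof}

\subsection{Frobenius traces}

We use the fixed point formula for curves (cf.\ \cite[Section 11]{milne}). Let
$X$ be a smooth projective geometrically connected curve over $\kappa$, $\Fr$ its
$q$th power endomorphism, and $h$ an automorphism of $X$. For a prime $l\nmid q$,
the trace on the $l$-adic Tate module of the Jacobian satisfies
\begin{equation}\label{e-weil}
\tr(h^{-1}\Fr)=1+q-\#\{P\in X(\ol\kappa)\mid\Fr P=hP\}.
\end{equation}

Let $k\supset\mu_N$, and let $v$ be a prime of $k$ at which $N$, $\lambda$ and
$1-\lambda$ are units. Let $\kappa$ be its residue field, $q=\#\kappa$, and let
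$\sigma_v\in G_k$ lift the $q$th power Frobenius at $v$. Define
$\varphi\colon\kappa^\times\to\mu_N$ by $\varphi(z)\equiv z^{(q-1)/N}\pmod v$.
For a prime $l\nmid q$, let $\pi_l$ be the projection
$\Zh\otimes\Z[\mu_N]\to\Z_l\otimes\Z[\mu_N]$.

\begin{thm}\label{t-interp}
For all non-zero $a,b\in\Z/N\Z$, we have
\[\pi_l\Bigl(F_\lambda(\sigma_v)\Bigl(\frac aN,\frac bN\Bigr)\Bigr)
=1\otimes F(\varphi^a,\varphi^b;\eps;\lambda\bmod v).\]
\end{thm}

\begin{proof}
Put $E=\Q_l\otimes\Q(\mu_N)$, which contains $\Z_l\otimes\Z[\mu_N]$. Since
$a,b\ne0$, the character $\chi=\chi_N^{a,b}$ kills $I_N$. By Theorem
\ref{t-finite}, the idempotent $N^{-2}\sum_{h\in\Delta_N}\chi(h)h^{-1}$ projects
$H_1(X_N,E)$ onto a free $E$-module of rank two, on which $\sigma_v$ has the
matrix $\pi_l\chi(M_\lambda(\sigma_v))$.

The curve has good reduction at $v$ by Section \ref{s2.1}. Reduction identifies
the $l$-adic Tate modules and takes $\sigma_v$ to $\Fr$ \cite[Section 1]{ST}. By
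\eqref{e-weil} and $\sum_h\chi(h)=0$, the left-hand side of the theorem is
therefore
\[\frac1{N^2}\sum_h\chi(h)\tr(h^{-1}\Fr)
=-\frac1{N^2}\sum_{P\in X_N(\ol\kappa)}\ \sum_{h:\ \Fr P=hP}\chi(h).\]
The inner sum is empty or runs over a coset of the stabilizer of $P$. It vanishes
at the ramification points, since $\chi$ is non-trivial on $\langle\xi\rangle$
and on $\langle\eta\rangle$. At any other point $P=(x,y)$, such an $h$ exists if
and only if $u,w\in\kappa^\times$, and then
$h=(x^{q-1},y^{q-1})=(\varphi(u),\varphi(w))$. There are $N^2$ points over each
$(u,w)$, so we obtain the sum in Lemma \ref{l-sum}.
\end{proof}

\section{Complements}\label{s5}

For $h\in\{\xi,\eta,\xi\eta\}$ and $\sigma\in G_\Q$, put
\begin{equation}\label{e-C}
C_h(\sigma)=\lim_n(1+h+\dots+h^{n-1})\in\Lambda,
\end{equation}
where $n$ runs through positive integers tending to $\cyc(\sigma)$ in $\Zh$. Then
$\sigma(1-h)=C_h(\sigma)(1-h)$. The element $1-h$ is not a zero-divisor in
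$\Lambda$. Indeed, if $(1-h)f=0$, then the image of $f$ in $\wh R_{mN}$ is a
multiple of $\sum_{i=0}^{mN-1}h^i$, so its image in $\wh R_N$ is divisible by
every $m$.

\subsection{Degenerate fibers}\label{s5.1}

The same equation defines curves $X_{N,0}$ and $X_{N,1}$ in $\PP^1\times\PP^1$.
The first is a union of $2N$ lines. The second is the Fermat curve $C_N$ with its
$N$ points at infinity glued to the one point $(\infty,\infty)$. (In \cite{AO}
this point is blown up. The exceptional curve is simply connected, so $H_1$ is
the same.) For $0<\lambda<1$ and $s=0,1$, the specialization map
\[\spe_s\colon H_1(X_{N,\lambda},\Z)\to H_1(X_{N,s},\Z)\]
sends a family of cycles, continuous as $\lambda\to s$, to its limit.

Let $\gamma$ be the class of $-\theta e_3$. Multiplying the relation
$\partial D=0$ by $\theta$ and using $\alpha'=\alpha$ in homology, we get
\begin{equation}\label{e-gamma}
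\gamma=\beta+(1-\xi)\alpha+\xi(1-\eta)\alpha=\beta+(1-\xi\eta)\alpha.
\end{equation}
In particular, $\alpha$, $\gamma$ is also a basis.

\begin{thm}\label{t-sp}
The maps $\spe_0$ and $\spe_1$ are surjective, with kernels $R\alpha$ and
$R\gamma$, respectively. Hence $H_1(X_{\infty,0},\Zh)$ and
$H_1(X_{\infty,1},\Zh)$ are free over $\Lambda$ on $\spe_0\beta$ and
$\spe_1\alpha$, and the kernels in the limit are $\Lambda\alpha$ and
$\Lambda\gamma$.
\end{thm}

\begin{proof}
Parametrize $e_1$ by $u-w$, $e_2$ by $w$, and $e_4$ by $u$. These paths are then
continuous in $\lambda\in[0,1]$. For $i=1,3$, the translates of $e_i$ form a
complete bipartite graph $\Gamma_i$, and $H_1(\Gamma_i,\Z)=R\theta e_i\simeq R/I_N$
by Lemma \ref{l-ring}.

At $\lambda=0$, the path $e_2$ lies in the line $x=1$, so $\spe_0\alpha=0$. The
path $e_1$ becomes the broken segment from $(0,1)$ through $(1,1)$ to $(1,0)$.
Thus $\Gamma_1$ meets each of the $2N$ lines in a tree containing all the nodes
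on that line, and $H_1(X_{N,0},\Z)=H_1(\Gamma_1,\Z)$ is free over $R/I_N$ on
$\spe_0\beta$.

At $\lambda=1$, the graph $\Gamma_3$ shrinks to $(\infty,\infty)$, and the other
cells of Section \ref{s2.2} persist. So $\spe_1$ is induced by the cellular map
which collapses $\Gamma_3$. As $\Gamma_3$ is connected, this map is surjective on
$H_1$, and its kernel is the image $R\gamma$ of $H_1(\Gamma_3,\Z)$.

The limits are taken as in Theorem \ref{t-adelic}.
\end{proof}

The affine Fermat curve $x^N+y^N=1$ retracts onto $\Gamma_1$, as the $u$-plane
retracts onto $[0,1]$. Its homology relative to $xy=0$ is therefore free over $R$
on $e_1$. In the limit, the equation $\sigma e_1=B(\sigma)e_1$ defines the adelic
beta function $B\colon G_\Q\to\Lambda^\times$ (\cite{anderson}, cf.\
\cite{otsubo1}). We recover \cite[Theorem 3.12 (ii)]{AO}.

\begin{cor}
The $\Lambda$-module $H_1(C_\infty,\Zh)$ is free on $\spe_1\beta$. If
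$\sigma\in G_\Q$ multiplies $\spe_1\alpha$ by $A_1(\sigma)$ and $\spe_1\beta$ by
$B_1(\sigma)$, then
\[C_{\xi\eta}A_1=B_1=C_\xi C_\eta B.\]
\end{cor}

\begin{proof}
The homology $R\theta e_1$ of the affine curve surjects onto $H_1(C_N,\Z)$, which
injects into $H_1(X_{N,1},\Z)$. So $H_1(C_\infty,\Zh)$ is generated by
$\spe_1\beta$, which equals $-(1-\xi\eta)\spe_1\alpha$ by \eqref{e-gamma}. It is
free because $1-\xi\eta$ is not a zero-divisor. The two equalities follow by
applying $\sigma$ to $(1-\xi\eta)\spe_1\alpha$ and to $\theta e_1$.
\end{proof}

\subsection{Trivial characters}\label{s5.2}

Let $W_N\subset W_N'\subset X_N$ be the finite sets defined by $xy=0$, and by
$xy=0$ or $y=\infty$. They consist of the orbits of $P_1,P_2$, and of
$P_1,P_2,P_3$, respectively. We have inclusions
\[H_1(X_N,\Z)\subset H_1(X_N,W_N;\Z)\subset H_1(X_N,W_N';\Z).\]
Dropping the corresponding terms of \eqref{e-cycle}, we see that the middle group
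is $(R/I_N)\alpha\oplus Re_1$, and that the last one is generated by $e_1$ and
$e_2$. For general $\lambda$ we transport these classes as before. The endpoints
$P_1$, $P_2$ stay fixed, and $P_3=(c^{-1/N},\infty)$ for some choice of the root.

For $\lambda\in k$, the comparison with \'etale homology gives an action of $G_k$
on these groups with $\Zh$-coefficients, compatible with the inclusions and the
boundary maps. The limit $H_1(X_\infty,W_\infty;\Zh)$ is free over $\Lambda$ on
$\alpha$, $e_1$. Let $\wt F_\lambda(\sigma)$ be the trace of the matrix of
$\sigma$ in this basis.

This is the variant considered in \cite[Section 5.1]{AO}, where the points at
infinity of $X_N$ are removed. Removing them only adds a kernel generated by
small loops around these points. The map $X_{mN}\to X_N$ multiplies such loops by
$m$, so the kernel vanishes in the limit.

\begin{thm}\label{t-triv}
Let $\sigma\in G_{k(\mu_N)}$, and put $K=\sigma(c^{1/N})/c^{1/N}\in\mu_N$. Then
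$\wt F_\lambda(\sigma)$ and $F_\lambda(\sigma)$ have the same value at
$(a/N,b/N)$ if $a,b\ne0$. At $(a/N,0)$ and at $(0,a/N)$, their values are
\[1+\cyc(\sigma)K^{-a}\qquad\text{and}\qquad
\begin{cases}\cyc(\sigma)(1+K^{-a})&(a\ne0),\\
\cyc(\sigma)(1+\cyc(\sigma))&(a=0),\end{cases}\]
respectively.
\end{thm}

\begin{proof}
Write $\sigma\alpha=m\alpha+m'\beta$ and $\sigma e_1=n'\alpha+ne_1$ with
coefficients in $\Lambda$, and abbreviate $C_h(\sigma)$ to $C_h$. Then
$\sigma\beta=C_\xi C_\eta(\theta n'\alpha+n\beta)$, so that
\[\wt F_\lambda(\sigma)=m+n,\qquad F_\lambda(\sigma)=m+C_\xi C_\eta\,n.\]
Put $\chi=\chi_N^{a,b}$. Since $\cyc(\sigma)\equiv1\pmod N$, \eqref{e-C} shows
that $\chi(C_h)=1$ if $\chi(h)\ne1$, and $\chi(C_h)=\cyc(\sigma)$ if $\chi(h)=1$.
This proves the first assertion.

For the second, the symmetry $(x,y)\mapsto(y,x)$ and the independence of the
basis allow us to assume that $b=0$, so $\chi(\eta)=1$. The point $P_2$ is
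rational, so the boundary of $\sigma e_1$ gives $nP_2=P_2$. Hence $\chi(n)=1$.
Next write $\sigma e_2=fe_2+f'e_1$ in $H_1(X_\infty,W'_\infty;\Zh)$. Its boundary
gives $fP_3=\sigma P_3=(K^{-1},1)P_3$ at level $N$, hence $\chi(f)=K^{-a}$.
Multiplying $\sigma e_2$ by $\sigma(1-\eta)$, we obtain
\[\sigma\alpha=C_\eta f\alpha+C_\eta(1-\eta)f'e_1.\]
Therefore $m=C_\eta f$ and $\chi(m)=\cyc(\sigma)K^{-a}$, which gives the stated
values.
\end{proof}

\begin{cor}
With $\wt F_\lambda$ in place of $F_\lambda$, Theorem \ref{t-interp} holds for
all $a,b\in\Z/N\Z$.
\end{cor}

\begin{proof}
For $\sigma=\sigma_v$, we have $\pi_l(\cyc(\sigma))=q$ and $K=\varphi(1-\lambda)$.
By Theorem \ref{t-triv} and symmetry, it remains to check that
$F(\rho,\eps;\eps;\lambda)=1+q\ol\rho(1-\lambda)$ for every $\rho$ and
$\lambda\in\kappa-\{0,1\}$ (cf.\ \cite[Example 3.9]{otsubo2}). By definition,
$r_\rho(\eps)=1$, and $r_\eps(\nu)=q$ for $\nu\ne\eps$. Hence
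\[F(\rho,\eps;\eps;\lambda)=1+\frac q{1-q}\sum_\nu r_\rho(\nu)\nu(\lambda).\]
The last sum is $(1-q)\ol\rho(1-\lambda)$, by \eqref{e-r} if $\rho\ne\eps$, and
by $\sum_\nu\nu(\lambda)=0$ if $\rho=\eps$.
\end{proof}

\begin{rmk}\label{r-corr}
Proposition 5.3 of \cite{AO} asserts that $F_\lambda$ and $\wt F_\lambda$ agree
at all characters. Its proof takes $\chi(C_\xi)=\chi(C_\eta)=1$, which fails in
general when $a=0$ or $b=0$. For example, the $l$-adic values of
$F_\lambda(\sigma_v)$ and $\wt F_\lambda(\sigma_v)$ at $(0,0)$ are $q+q^2$ and
$1+q$. Thus \cite[Theorem 5.5]{AO} should be read with $\wt F_\lambda$, and in
that form it is the corollary above. The case $a,b\ne0$ is unaffected.
\end{rmk}

\end{document}
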